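\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\Kp}{\mathfrak K}
\newcommand{\FF}{\mathbb F}
\newcommand{\xb}{\mathbf x}
\newcommand{\zb}{\mathbf z}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\apd}{apd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{height}

\begin{document}

\title{Betti polynomials of powers of an ideal via Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog and Welker proved that if an ideal $I$ of an $n$-dimensional regular local ring or polynomial ring $S$ has analytic spread $n$, then each of $\beta_1(S/I^k),\ldots,\beta_n(S/I^k)$ is eventually a polynomial in $k$ of degree $n-1$. We give a short proof. After a Noether normalization of the fiber ring, the normalized top coefficients of these polynomials are the Betti numbers of a single module, and this module localizes to the residue field of a regular local ring. The argument applies to every nonzero proper ideal and bounds the coefficients from below by binomial coefficients.
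\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a regular local ring or a polynomial ring over a field, $\mm$ is its (graded) maximal ideal, $K=S/\mm$ and $n=\dim S$. We fix a (graded) ideal $0\neq I\subset \mm$, with Rees algebra $R=\bigoplus_{k\geq 0}I^kt^k$ and analytic spread $\ell=\dim R/\mm R\geq 1$.

By a theorem of Kodiyalam \cite{K1}, the Betti number $\beta_i(S/I^k)=\dim_K\Tor_i^S(K,S/I^k)$ agrees for $k\gg0$ with a polynomial $\Pp_i(I)(k)$ of degree at most $\ell-1$. For $i\geq 1$ we write
\[
\Pp_i(I)(k)=\frac{k_i}{(\ell-1)!}\,k^{\ell-1}+\text{terms of lower degree}.
\]
As in the paper \cite{HW} of Herzog and Welker, $\Kp(I)$ is the largest $i$ with $k_i\neq 0$, and $\apd(I)$ is the largest $i$ with $\Pp_i(I)\neq 0$. Their reason for studying the numbers $k_i$ is that these govern the roots of
\[
\Pp(I)(k,t)=\sum_{i=0}^{a}\Pp_i(I)(k)\,t^{a-i},\qquad a=\apd(I).
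\]

\begin{Theorem}[{\cite[Theorem 1.1]{HW}}]\label{roots}
Let $\ell\geq 2$. The complex roots $\alpha_1,\ldots,\alpha_{a-1}$ of $\sum_{i=1}^{\Kp(I)}k_it^{a-i}$ and the roots $\gamma_k^{(1)},\ldots,\gamma_k^{(a)}$ of $\Pp(I)(k,t)$, listed with multiplicity, can be numbered so that:
\begin{itemize}
\item[(i)] $\gamma_k^{(i)}\to\alpha_i$ as $k\to\infty$, for $1\leq i\leq a-1$;
\item[(ii)] $\gamma_k^{(a-1)}=\alpha_{a-1}=-1$ for all $k\geq 1$;
\item[(iii)] $\gamma_k^{(a)}$ is real for $k\gg 0$ and tends to $-\infty$.
\end{itemize}
\end{Theorem}

The main theorem on the $k_i$, \cite[Theorem 1.2]{HW}, says that $\ell=n$ forces all of $k_1,\ldots,k_n$ to be nonzero. Our purpose is to give a simpler proof of it. At no extra cost the proof yields the first assertion below, which we have not found in the literature.

\begin{Theorem}\label{main}
For every $I$ as above,
\[
k_i\geq\binom{\ell-1}{i-1}\quad\text{for}\quad i=1,\ldots,\ell.
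\]
In particular, if $\ell=n$, then $\Kp(I)=n$ and $\deg\Pp_i(I)=n-1$ for $i=1,\ldots,n$.
\end{Theorem}

For $\ell=n$, Herzog and Welker first reduce to $i=n$ by the rigidity of Koszul homology. They then embed $(R:_{S[t]}\mm R)/R$ in the sum of the socles of the rings $S/I^k$, show that this colon may be computed in the quotient field of $R$, obtain a height one prime over $\mm R$ from the dimension theory of $R$, and prove that the colon module survives at that prime. None of these steps occurs below. We regard $R$ as a finitely generated module over $S[y_1,\ldots,y_\ell]$ and localize it at two primes $\qq\subset\pp$. Its Betti numbers at $\pp$ are the $k_i$, its Betti numbers at $\qq$ are the binomial coefficients, and Betti numbers cannot increase under localization.

The tools are not new. The normalization amounts to choosing a minimal reduction in the sense of Northcott and Rees \cite{NR}. Resolving all powers of $I$ by the strands of one resolution of $R$ is a method of Cutkosky, Herzog and Trung \cite{CHT} and of Kodiyalam \cite{K2}, who combines it with reductions. Comparison with a Koszul complex after localization is a familiar device, and it is used for cyclic modules in \cite[Lemma 2.6]{HW}. Our observation is that over a Noether normalization this device needs no hypothesis on $I$. In \cite{HW} it serves only to prove the following second main result.

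\begin{Theorem}[{\cite[Theorem 1.3]{HW}}]\label{ratio}
If the fiber $R/\mm R$ is a domain and $T=R_{\mm R}$ is Cohen--Macaulay, then $k_i/k_1\geq\binom{\Kp(I)-1}{i-1}$ for $i=1,\ldots,\Kp(I)$. All of these are equalities precisely when $T$ is a complete intersection.
\end{Theorem}

The proof of Theorem \ref{main} opens Section 2 and depends on nothing else in this note. So that all three theorems of \cite{HW} are covered, we then prove Theorem \ref{ratio}, along the original lines, and in Section 3 we derive Theorem \ref{roots} from Hurwitz's theorem. We do not address \cite[Conjecture 1.4]{HW}, which asks for the inequalities of Theorem \ref{ratio} for all ideals.

\section{The top coefficients of the Kodiyalam polynomials}

For a finitely generated module $M$ over a Noetherian local ring $B$, let $\beta_i^B(M)$ be the rank of the $i$th module in its minimal free resolution.

\begin{proof}[Proof of Theorem \ref{main}]
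The flat extension $S\to S[z]_{\mm S[z]}$, with $z$ an indeterminate, tensors $R/\mm R$ and each $\Tor_i^S(K,S/I^k)$ with $K(z)$. So we may assume that $S$ is local and $K$ is infinite. By Noether normalization there are then $f_1,\ldots,f_\ell\in I$ such that the graded $S$-algebra map
\[
\varphi\colon A=S[y_1,\ldots,y_\ell]\longrightarrow R,\qquad y_j\mapsto f_jt,
\]
induces a finite injective map $K[y]=A/\mm A\to R/\mm R$. Finiteness and Nakayama's lemma, applied to each $S$-module $I^k$, show that $R$ is a finitely generated $A$-module. Injectivity shows that the prime ideal $\qq=\Ker\varphi$ is contained in the prime ideal $\pp=\mm A$.

\smallskip
\noindent\emph{At $\pp$.} Let $\FF$ be a graded resolution of $R$ by finitely generated free $A$-modules. Its degree $k$ part is a free $S$-resolution of $I^k$. Hence $H_i(\FF/\mm\FF)$ is a finitely generated graded $K[y]$-module whose component of degree $k\geq1$ has dimension $\beta_i(I^k)=\beta_{i+1}(S/I^k)$. The rank of such a module is the coefficient of $k^{\ell-1}/(\ell-1)!$ in its Hilbert polynomial. Since $K(y)$ is the residue field of $A_\pp$, this gives
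\begin{equation}\label{atp}
k_{i+1}=\dim_{K(y)}H_i\bigl(\FF\otimes_AK(y)\bigr)=\beta_i^{A_\pp}(R_\pp)\quad\text{for all } i\geq 0.
\end{equation}

\smallskip
\noindent\emph{At $\qq$.} The nonzero elements of $S$ lie outside $\qq$. Inverting them turns $\varphi$ into the map $L[y_1,\ldots,y_\ell]\to L[t]$, $y_j\mapsto f_jt$, where $L$ is the quotient field of $S$. This map is surjective, and its kernel is generated by $\ell-1$ independent linear forms. Thus $A_\qq$ is a regular local ring of dimension $\ell-1$, and $R_\qq$ is its residue field, which is minimally resolved by the Koszul complex on these forms.

\smallskip
As $\qq\subset\pp$, a minimal free resolution of $R_\pp$ localizes to a free resolution of $R_\qq$. Therefore
\[
k_{i+1}=\beta_i^{A_\pp}(R_\pp)\geq\beta_i^{A_\qq}(R_\qq)=\binom{\ell-1}{i}.
\]
The assertion for $\ell=n$ follows, because $\Pp_i(I)=0$ for $i>n$.
\end{proof}

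\begin{Remark}
The proof exhibits $\Pp_{i+1}(I)$ as a Hilbert polynomial over $K[y]$, so it does not presuppose Kodiyalam's theorem. Moreover, \eqref{atp} shows that $\Kp(I)=\pd_{A_\pp}R_\pp+1$ and that $k_i>0$ for all $1\leq i\leq\Kp(I)$. In this range our $k_i$ are therefore the normalized leading coefficients used in \cite{HW}.
\end{Remark}

The bound of Theorem \ref{main} is attained for all $1\leq\ell\leq n$.

\begin{Example}
Let $\xb=x_1,\ldots,x_n$ be a regular system of parameters of $S$, or the sequence of variables. Take $I=(x_1,\ldots,x_\ell)$ and $f_j=x_j$. The elements $x_j-(y_j/y_1)x_1$, $2\leq j\leq\ell$, lie in $\qq A_\pp$ and are part of a regular system of parameters of $A_\pp$. They generate a prime of height $\ell-1$, which must be $\qq A_\pp$. So $R_\pp=A_\pp/\qq A_\pp$ is resolved by their Koszul complex, and $k_i=\binom{\ell-1}{i-1}$ by \eqref{atp}.
\end{Example}

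For graded $\mm$-primary ideals, the statement about degrees in Theorem \ref{main} is due to Failla, La Barbiera and Staglian\`o \cite{FLS}. An argument of Goto for the $\mm$-primary case, recorded in \cite{HW}, treats $i=n$ through the associated graded ring and relies on rigidity for the other $i$. Katz and Theodorescu \cite{KT} determine the degrees over more general local rings for special classes of ideals, such as integrally closed $\mm$-primary ones. For an ideal of height $c$ generated in one degree, Erman \cite[Theorem 5.1]{E} uses Boij--S\"oderberg theory to obtain lower bounds of order $k^{c-1}$ for $i=1,\ldots,c$.

When the fiber is a domain, one can take ranks over the fiber itself and gain the factor $k_1$. This is the approach of \cite{HW}. We add to it the passage from $A_\pp$ to $B$ below, which makes $\xb$ a regular system of parameters.

\begin{proof}[Proof of Theorem \ref{ratio}]
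This time let $f_1,\ldots,f_m$ generate $I$, let $\qq$ be the kernel of the surjection $A=S[y_1,\ldots,y_m]\to R$, $y_j\mapsto f_jt$, and put $\pp=\mm A+\qq$. Then $\pp$ is prime and $T=A_\pp/\qq A_\pp$. Inverting the nonzero elements of $S$ shows, as before, that $\dim A_\qq=m-1$.

The ring $A_\pp/\mm A_\pp$ is the localization of $K[y_1,\ldots,y_m]$ at a prime of height $m-\ell$, and its maximal ideal is generated by the image of $\qq$. Choose $\zb=z_1,\ldots,z_{m-\ell}$ in $\qq$ mapping to a regular system of parameters of this ring. Since $\xb$ is a regular sequence on $A_\pp$, the sequence $\xb,\zb$ is a regular system of parameters of $A_\pp$. Hence $B=A_\pp/(\zb)$ is regular with regular system of parameters $\xb$. We have $T=B/Q$, where $Q=\qq B$ is a prime of height
\[
\dim A_\qq/(\zb)=(m-1)-(m-\ell)=\ell-1.
\]

The residue field $W$ of $B$ is the quotient field of $R/\mm R$. The Koszul complex on $\xb$ resolves $K$ over $S$ and $W$ over $B$, so
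\[
\Tor_i^S(K,R)_{\mm R}\cong H_i(\xb;T)\cong\Tor_i^B(W,T).
\]
Thus the finitely generated graded $R/\mm R$-module $\Tor_i^S(K,R)$ has rank $\beta_i^B(T)$. Its Hilbert polynomial is $\Pp_{i+1}(I)$, and that of the domain $R/\mm R$ is $\Pp_1(I)$. Comparing top coefficients, and then localizing at $Q$, where $T$ becomes the residue field of the regular local ring $B_Q$, we get
\[
\frac{k_{i+1}}{k_1}=\beta_i^B(T)\geq\binom{\ell-1}{i}\quad\text{for all } i\geq0.
\]

Since $T$ is Cohen--Macaulay, the Auslander--Buchsbaum formula gives $\pd_BT=\height Q=\ell-1$. Hence $\Kp(I)=\ell$, and the inequalities are proved. If they are all equalities, then $Q$ is generated by $\ell-1=\height Q$ elements, so $T$ is a complete intersection. Conversely, if the quotient $T$ of the regular local ring $B$ is a complete intersection, then $Q$ is generated by a regular sequence \cite[Theorem 2.3.3]{BH}, and its Koszul complex gives equality throughout.
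\end{proof}

\section{Roots of the generating polynomial}

We use Hurwitz's theorem in the following form. Suppose that complex polynomials $g_k$ of bounded degree converge coefficientwise to $g\neq0$, and that $\alpha$ is an $r$-fold root of $g$. Then each sufficiently small disc centered at $\alpha$ contains exactly $r$ roots of $g_k$, counted with multiplicity, for all large $k$.

\begin{proof}[Proof of Theorem \ref{roots}]
Put $f(t)=\sum_{i=1}^{\Kp(I)}k_it^{a-i}$, which has degree $a-1$ because $k_1>0$. Since $\ell\geq2$ and $\Pp_0(I)=1$, we have coefficientwise convergence
\[
\frac{(\ell-1)!}{k^{\ell-1}}\,\Pp(I)(k,t)\longrightarrow f(t).
\]
The module $S/I^k$ has rank zero, so the alternating sum of its Betti numbers vanishes. Thus the polynomial $\Pp(I)(k,-1)$ in $k$ is identically zero, and $f(-1)=0$. Dividing both sides above by $t+1$ and applying Hurwitz's theorem, we obtain a numbering that satisfies (i) and (ii).

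The sum of all $a$ roots of the monic polynomial $\Pp(I)(k,t)$ is $-\Pp_1(I)(k)$, which tends to $-\infty$, while the first $a-1$ roots stay bounded. So the real part of $\gamma_k^{(a)}$ tends to $-\infty$. The complex conjugate of $\gamma_k^{(a)}$ is also a root, and for large $k$ it cannot be one of the bounded ones. Hence $\gamma_k^{(a)}$ is real for large $k$, which proves (iii).
\end{proof}

\end{document}
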